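\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
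\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ob}{ob}

\begin{document}

\title[Boundedness of stable modular vector bundles]{Boundedness of stable modular vector bundles on manifolds of $\Kn$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a deformation of the Hilbert scheme of $n\geqslant 4$ points on a K3 surface. We prove that the discriminant of a slope stable modular vector bundle on $M$ is bounded by a polynomial in its rank. Hence, in contrast with K3 surfaces, a polarized manifold of this type has only finitely many moduli spaces of such bundles in each rank, up to twisting by line bundles. If $M$ is very general, the coherent sheaves of a given rank on $M$ have only finitely many second Chern classes.
\end{abstract}

\maketitle

\section*{Introduction}

On a projective K3 surface there are stable vector bundles of any rank $r\geqslant 2$ with arbitrarily large second Chern class. A single rank therefore produces infinitely many holomorphic symplectic moduli spaces. One would like to know how much of this survives when the surface is replaced by an irreducible holomorphic symplectic manifold $M$ of dimension $2n>2$. This question motivated the work of Reede and Zhang \cite{RZ}, who found K3 surfaces among the components of moduli spaces of stable bundles on Hilbert schemes of points.

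The bundles on $M$ which are expected to behave like bundles on a surface were singled out by O'Grady \cite{OG1}. A vector bundle $F$ of rank $r$ is \emph{modular} if its discriminant
\[
\Delta(F)=2rc_2(F)-(r-1)c_1(F)^2=c_2(\End F)
\]
has the property that $\int_M\Delta(F)x^{2n-2}$ is a constant multiple of $q(x)^{n-1}$ for $x\in H^2(M)$. Here $q$ is the Beauville--Bogomolov--Fujiki form. On a K3 surface the condition is empty. In higher dimension the following questions arise:
\begin{itemize}
\item Which discriminants occur for stable modular bundles of a given rank?
\item In particular, does one rank still produce infinitely many moduli spaces?
\end{itemize}

Much of the literature is devoted to constructions. Verbitsky's theory of hyperholomorphic bundles \cite{V1} allows one to deform examples along with $M$. It was applied by Markman \cite{M3} and Beckmann \cite{Be} to atomic bundles. Symplectic components of moduli spaces were obtained by Bottini \cite{Bo}, by O'Grady \cite{OG3}, and in \cite{BBMVZ}; see \cite{OG2} for a survey. Bogomolov's inequality bounds the discriminant from below, but we know of no earlier bound from above. The existence problem is listed as a basic open question in \cite[\S 1.2]{OG3}, in the context of fourfolds.

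We show that the second question has a negative answer for all manifolds of $\Kn$-type with $n\geqslant 4$. Let $q^\vee\in H^4(M,\QQ)$ be the class dual to $q$.

\begin{thm}
For every $n\geqslant 4$ there is a constant $C=C(n)$ such that the following holds for every manifold $M$ of $\Kn$-type.
\begin{enumerate}[(1)]
\item If a modular vector bundle $F$ of rank $r$ on $M$ is slope stable for some K\"ahler class, then
\[
\Delta(F)=\alpha c_2(M)+\beta q^\vee\quad\text{with}\quad|\alpha|+|\beta|\leqslant Cr^6
\]
(see Theorem \ref{thm:modular}).
\item If $H$ is an ample class on $M$, then the $\mu_H$-stable modular vector bundles of rank $r$ form a bounded family up to tensor product with line bundles (see Corollary \ref{cor:bounded}).
\item If $M$ is very general, then every coherent sheaf $F$ of rank $r$ on $M$ satisfies $c_2(F)=\alpha c_2(M)+\beta q^\vee$ with $|\alpha|+|\beta|\leqslant Cr^3$ (see Theorem \ref{thm:general}).
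\end{enumerate}
\end{thm}

Thus the existence theorem for K3 surfaces has no direct analogue on these manifolds, and an infinite series of moduli spaces of stable modular bundles must involve unbounded ranks. Our method does not decide the cases $n=2,3$, and we do not claim that the exponents are optimal.

The proof goes as follows. By Verbitsky's results we may move $F$ to any convenient manifold of $\Kn$-type. We choose one that contains a $\PP^{n-2}$-bundle $Y$ over a symplectic fourfold $B$, where $B$ has no proper subvarieties of positive dimension. It is obtained by deforming $\PP(K)$, where $K$ is the kernel of the evaluation map of a tautological bundle on the Hilbert square of a K3 surface. Such kernel bundles were studied in \cite[\S 2.2]{RZ} with a technique of Stapleton \cite{St}. Because the adjoint bundle of $Y\to B$ is stable, $F$ is homogeneous on almost all fibers. Next, no non-trivial line bundle on $Y$ extends to the first infinitesimal neighborhood of $Y$ in a twistor space, while $F$ does extend. This forces the weights of the homogeneous bundle to have small gaps, as in the classical theorem of Grauert and M\"ulich. Finally, Bogomolov's inequality on $B$ turns the bound on the weights into an upper bound for the discriminant.

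Section \ref{sec:background} collects what we need about hyperholomorphic sheaves. In Section \ref{sec:Y} we construct $Y$, and in Section \ref{sec:bound} we prove the bounds. We work over $\CC$, and stability always means slope stability.

\section{Background on modular and hyperholomorphic sheaves}\label{sec:background}

Throughout the paper $n\geqslant 4$. Let $M$ be a manifold of $\Kn$-type with symplectic form $\sigma$. The Lie algebra $\mathfrak{so}(H^2(M),q)$ acts on $H^*(M)$ by derivations \cite{V2}. A K\"ahler class $\omega$ determines a hyperk\"ahler metric, a twistor family, and an action of $SU(2)$ on differential forms. On cohomology the Lie algebra of this group acts as $\mathfrak{so}(\langle\omega,\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle)$.

Let $I(M)\subset H^4(M,\QQ)$ be the space of $\mathfrak{so}(H^2(M),q)$-invariant classes. There is a decomposition $H^4\cong\operatorname{Sym}^2H^2\oplus H^2\oplus\QQ$, and $c_2(M),q^\vee$ form a basis of $I(M)$; see \cite{M1,M2}. We put
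\[
\|\alpha c_2(M)+\beta q^\vee\|=|\alpha|+|\beta|.
\]
This norm is preserved by parallel transport.

\begin{defi}
A reflexive sheaf $F$ on $M$ is \emph{$\omega$-good} if it is $\mu_\omega$-stable, it is locally free outside a finite set, $c_1(F)=0$, and $c_2(F)\in I(M)$. A K\"ahler class is \emph{generic} if it is orthogonal to no non-zero class in $\NS(M)$.
\end{defi}

The next result is \cite[Theorem 2.5]{V1} for vector bundles. For reflexive sheaves it is proved in \cite[\S 3]{V3}, using \cite{BS}; we need this case only for Theorem \ref{thm:general}.

\begin{thm}[Verbitsky]\label{thm:verbitsky}
Let $F$ be $\omega$-good and locally free outside the finite set $\Sigma$. Then the curvature of its Hermite--Einstein connection is $SU(2)$-invariant. Consequently $F|_{M\setminus\Sigma}$ extends to a holomorphic vector bundle on the twistor space of $M\setminus\Sigma$. On each member of the twistor family, this bundle extends over $\Sigma$ to a stable reflexive sheaf.
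\end{thm}

\begin{prop}\label{prop:transport}
Let $F$ be an $\omega$-good sheaf on $M$, with $\omega$ generic. For every manifold $M'$ of $\Kn$-type there are a K\"ahler class $\omega'$ and an $\omega'$-good sheaf $F'$ on $M'$ with $\rk F'=\rk F$ and $\|c_2(F')\|=\|c_2(F)\|$.
\end{prop}

\begin{proof}
Choose $\omega'$ generic. The twistor families of $\omega$ and $\omega'$ both have members with trivial Picard group. Any two such manifolds are joined by a chain of twistor families in which consecutive families meet in manifolds with trivial Picard group \cite{V2,Hu}. On these manifolds stability does not depend on the K\"ahler class. So we can apply Theorem \ref{thm:verbitsky} along each family in turn.
\end{proof}

\begin{rem}\label{rem:open}
By the Uhlenbeck--Yau theorem, a simple vector bundle on a compact K\"ahler manifold is stable if and only if it has a Hermite--Einstein metric. The linearized Hermite--Einstein equation of a simple bundle is invertible on traceless endomorphisms. By the implicit function theorem, stability therefore persists under small deformations of the manifold, the bundle and the K\"ahler class.
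\end{rem}

The following lemma links modular bundles to good ones. Its proof is the energy argument underlying \cite[Theorem 2.5]{V1}; compare also \cite{Be,M3}.

\begin{lem}\label{lem:modular}
Let $F$ be a modular vector bundle on $M$ which is stable for some K\"ahler class. Then there is a generic K\"ahler class $\omega$ such that $\End F$ is a direct sum of $\omega$-good vector bundles.
\end{lem}

\begin{proof}
The bundle $F$ is stable for all $\omega$ in an open subset $U$ of the K\"ahler cone. Fix $\omega\in U$ and let $\Theta$ be the curvature of the Hermite--Einstein connection of $\End F$. For each complex structure $J$ in the twistor family, with K\"ahler form $\omega_J$, the Chern--Weil identity reads
\[
\|\Theta\|^2_{L^2}=a\int_M\Delta(F)\,\omega_J^{2n-2}+a'\|\Theta_J^{0,2}\|^2_{L^2}+a''\|\Lambda_J\Theta\|^2_{L^2}
\]
with universal positive constants $a,a',a''$. The integral is independent of $J$, because $F$ is modular and $q(\omega_J)$ is constant. The last two terms vanish for the original complex structure, hence for all $J$. Thus $\Theta$ is $SU(2)$-invariant.

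The indecomposable summands of $\End F$ are $\mu_\omega$-stable and isomorphic to parallel subbundles. So their Chern classes are $SU(2)$-invariant for every $\omega\in U$. The Lie algebras of these groups generate $\mathfrak{so}(H^2(M,\RR),q)$. Hence each summand has $c_1=0$ and $c_2\in I(M)$, and any generic $\omega\in U$ will do.
\end{proof}

\begin{rem}\label{rem:extend}
Let $Z$ be a closed analytic subset of codimension at least $4$ in a complex manifold $N$. We will use three extension results.
\begin{enumerate}[i)]
\item Every vector bundle on $N\setminus Z$ extends to a reflexive sheaf on $N$ \cite{Siu}. In particular line bundles extend to line bundles.
\item For a vector bundle $E$ on $N$, the map $H^2(N,E)\to H^2(N\setminus Z,E)$ is injective \cite{Sch}.
\item The map $H^i(N,\ZZ)\to H^i(N\setminus Z,\ZZ)$ is bijective for $i\leqslant 4$.
\end{enumerate}
\end{rem}

\section{A projective bundle over a symplectic fourfold}\label{sec:Y}

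In this section $X$ is a K3 surface with $\NS(X)=\ZZ h$, where $h$ is ample and $h^2=2n-2$. The line bundle $\OO_X(1)$ of class $h$ is very ample. We set $W=H^0(\OO_X(1))$ and $m=n-2\geqslant 2$.

\subsection{Explicit construction}

Let $B_0=X^{[2]}$. We write $\NS(B_0)=\ZZ h\oplus\ZZ\delta$, where $2\delta$ is the class of the exceptional divisor. Define a vector bundle $K$ on $B_0$ by
\begin{equation}\label{eq:K}
0\longrightarrow K\longrightarrow W\otimes\OO_{B_0}\longrightarrow\OO_X(1)^{[2]}\longrightarrow 0.
\end{equation}
It has rank $m+1=n-1$, first Chern class $-h+\delta$, and no global sections. The bundle of lines $\pi\colon Y_0=\PP(K)\to B_0$ parametrizes pairs $(Z,C)$ with $Z\subset C\in|h|$.

Consider the Mukai vectors
\[
w=v(I_Z)=(1,0,-1),\qquad s=v(\OO_X(-1))=(1,-h,n),\qquad v=w-s.
\]
All curves in $|h|$ are integral. So the moduli space $M_0=M_h(v)$ is their relative compactified Jacobian, a projective manifold of $\Kn$-type.

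\begin{lem}\label{lem:embed}
The map $(Z,C)\mapsto I_{Z/C}$ is a closed embedding $Y_0\subset M_0$. The form $\sigma|_{Y_0}$ is the pullback of a symplectic form on $B_0$, and $\sigma$ induces an isomorphism $N_{Y_0/M_0}\cong\Omega_{Y_0/B_0}$.
\end{lem}

\begin{proof}
This is the Abel map of the family of curves. Its scheme-theoretic fiber over $I_{Z/C}$ is $\PP(\Hom(I_{Z/C},\OO_C))$ by \cite[\S 5]{AK}. Since $\omega_C=\OO_C(1)$ is very ample, we have $\Hom(I_{Z/C},\OO_C)=H^1(I_{Z/C}(1))^\vee=\CC$. So the map is a closed embedding.

Every holomorphic $2$-form on $Y_0$ comes from $B_0$. The kernel of $\sigma|_{Y_0}$ therefore contains $T_{Y_0/B_0}$. Its dimension is at most $\operatorname{codim}Y_0=m$ at each point, so it equals $T_{Y_0/B_0}$. This gives the other two claims.
\end{proof}

We regard $H^*(B_0)$ as a subring of $H^*(Y_0)$. Let $V\subset H^2(M_0,\QQ)$ be the hyperplane of classes that vanish on the fibers of $\pi$, and put
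\[
\eta=2h-(n+1)\delta\in\NS(B_0),\qquad\xi=\frac{c_1(T_{Y_0/B_0})}{m+1}\in H^2(Y_0,\QQ).
\]
We have $q(\eta)=-2D$ with $D=(n-1)^2+4$. Note that $D$ is not a square, as it lies strictly between $(n-1)^2$ and $n^2$.

\begin{lem}\label{lem:lattice}
Restriction to $Y_0$ maps $V$ isometrically onto $\eta^\perp\subset H^2(B_0,\QQ)$. The class $\xi$ is not the restriction of a class on $M_0$.
\end{lem}

\begin{proof}
Let $\theta_v\colon v^\perp\to H^2(M_0)$ and $\theta_w\colon w^\perp\to H^2(B_0)$ be Mukai's isometries, with the sign for which $\theta_w(0,-h,0)=h$ and $\theta_w(1,0,1)=-\delta$. The sheaves $I_{Z/C}$ form the cokernel of a map $\OO_X(-1)\boxtimes\OO_{\PP(K)}(-1)\to\mathcal{I}_{\mathcal{Z}}$ on $X\times Y_0$, where $\mathcal{I}_{\mathcal{Z}}$ is the universal ideal sheaf. Hence $\theta_v(x)|_{Y_0}=\theta_w(x)$ for all $x\in\langle w,s\rangle^\perp$. This lattice has rank $22$, so its image under $\theta_v$ spans $V$. Its image under $\theta_w$ is orthogonal to
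\[
\theta_w(2s+(n-1)w)=\theta_w(n+1,-2h,n+1)=\eta.
\]

Next, $(m+1)\xi=(m+1)c_1(\OO_{\PP(K)}(1))-h+\delta$, and $\OO_{\PP(K)}(1)$ is restricted from $M_0$ by means of the support map $M_0\to|h|$. If $\xi$ came from $M_0$, then so would $h-\delta$, necessarily from a class in $V$. But $q(h-\delta,\eta)=2n-6\neq 0$.
\end{proof}

\begin{lem}\label{lem:DeltaK}
The class $\Delta(K)$ is not a multiple of $q^\vee\in H^4(B_0,\QQ)$.
\end{lem}

\begin{proof}
Let $C\in|h|$ be smooth and consider the surface $R=\PP(T_X|_C)$ in the exceptional divisor. Let $\zeta=c_1(\OO_R(1))=-\delta|_R$, and let $f$ be the pullback of $h|_C$. Then $\zeta^2=f^2=0$ and $f\zeta=2n-2$. All classes in $H^2(X)\subset H^2(B_0)$ restrict to multiples of $f$, so $q^\vee\cdot R=0$. The Chern roots of $\OO_X(1)^{[2]}|_R$ are $f$ and $f+\zeta$. Therefore
\[
\Delta(K)\cdot R=(2f+\zeta)^2+(n-1)\bigl(f^2+(f+\zeta)^2\bigr)=(2n+2)f\zeta\neq 0.\qedhere
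\]
\end{proof}

\subsection{Stability of the kernel bundle}

The argument of \cite[\S 2.2]{RZ} gives stability of kernel bundles near the nef class $h$. We need it for a polarization orthogonal to $\eta$, namely
\[
H_0=(n+1)h-2(n-1)\delta.
\]
Degrees with respect to $H_0$ are proportional to
\begin{equation}\label{eq:degree}
q(H_0,ah-c\delta)=(2n-2)\bigl((n+1)a-2c\bigr).
\end{equation}

\begin{lem}
The class $H_0$ is ample.
\end{lem}

\begin{proof}
We have $q(H_0)=(2n-2)D>0$. Inside the positive cone, the ample cone is bounded by hyperplanes orthogonal to classes of square $-2$, or of square $-10$ and divisibility $2$; see \cite[\S\S 12--13]{BM}. Suppose one of them separates $H_0$ from the ample classes $h-\varepsilon\delta$, or contains $H_0$. Up to sign its class is $ah-c\delta$ with $a,c\geqslant 1$. Either $c^2=(n-1)a^2+1$, or $a$ is even and $c^2=(n-1)a^2+5$. In both cases $4c^2\leqslant(4n+1)a^2<(n+1)^2a^2$. So \eqref{eq:degree} is positive, as is $q(h,ah-c\delta)$. This is a contradiction.
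\end{proof}

We recall a standard Brill--Noether bound; compare \cite[Lemma 2.1]{Y}.

\begin{lem}\label{lem:BN}
Let $Q$ be a stable torsion free sheaf on $X$ of rank $\rho$ with $c_1(Q)=h$. Then $(\rho+h^1(Q))(h^0(Q)-\rho)\leqslant n$.
\end{lem}

\begin{proof}
Let $\widetilde Q$ be the universal extension of $Q$ by $\Ext^1(Q,\OO_X)^\vee\otimes\OO_X$. Then $\Hom(\widetilde Q,\OO_X)=0$. A stable torsion free quotient of $\widetilde Q$ of degree $\leqslant 0$ cannot be a quotient of $Q$. It thus has a non-zero section, so its double dual is $\OO_X$, which is impossible. Since $\NS(X)=\ZZ h$, it follows that $\widetilde Q$ is stable. Its Mukai vector $(\rho+h^1(Q),h,h^0(Q)-\rho)$ therefore has square at least $-2$.
\end{proof}

\begin{prop}\label{prop:Kstable}
The bundle $K$ is $\mu_{H_0}$-stable.
\end{prop}

\begin{proof}
Assume that $K'\subset K$ is a saturated destabilizing subsheaf of rank $p$, with $c_1(K')=-ah+c\delta$. By \eqref{eq:degree} this means
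\begin{equation}\label{eq:destab}
(n+1)a-2c\leqslant p\leqslant n-2.
\end{equation}
The Pl\"ucker coordinates of $K'\subset W\otimes\OO_{B_0}$ span a linear system of class $ah-c\delta$ without fixed divisor. Hence $a\geqslant 0$ and $q(ah-c\delta)\geqslant 0$, that is $c^2\leqslant(n-1)a^2$.

If $a=0$, then $c=0$ and $K'$ is a trivial subbundle. This contradicts $H^0(K)=0$.

If $a\geqslant 2$, then
\[
(n+1)a-2c\geqslant 2\bigl(n+1-2\sqrt{n-1}\bigr)=n-1+\bigl(\sqrt{n-1}-2\bigr)^2,
\]
which contradicts \eqref{eq:destab}.

So $a=1$. Now \eqref{eq:destab} gives $c\geqslant 2$, hence $n\geqslant c^2+1\geqslant 5$. It also gives $2p\geqslant 2n+2-4c\geqslant n-1+(c-2)^2$. Therefore
\begin{equation}\label{eq:p}
p\geqslant 2\quad\text{and}\quad n\leqslant 2p+1.
\end{equation}
Choose a general point $x\in X$ and restrict $K'$ along $y\mapsto\{x,y\}$. Let $W'\subset W$ be the span of the fibers of $K'$ at $\{x,y\}$ for general $y$. After saturating we obtain an exact sequence on $X$
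\[
0\longrightarrow K'_x\longrightarrow W'\otimes\OO_X\longrightarrow Q\longrightarrow 0,
\]
where $Q$ is torsion free of some rank $\rho$ with $c_1(Q)=h$. We have $\Hom(Q,\OO_X)=0$ by the choice of $W'$. As $Q$ is globally generated, all its non-zero torsion free quotients have positive degree, so $Q$ is stable. The evaluation map $W'\otimes\OO_X\to\OO_X(1)$ kills $K'_x$. Thus $H^0(K'_x)=0$ and $h^0(Q)\geqslant p+\rho$. Lemma \ref{lem:BN} and \eqref{eq:p} now give $\rho+h^1(Q)\leqslant 2$. Moreover, the Pl\"ucker coordinates of $K'_x$ are sections of $\OO_X(1)$ that vanish to order at least $c\geqslant 2$ at $x$. In particular $Q$ is not locally free at $x$.

Suppose $\rho=2$. Then $h^1(Q)=0$, and the last entry of $v(Q)$ is at least $p$. So the stable bundle $Q^{\vee\vee}$ has Mukai vector $(2,h,u)$ with $u\geqslant p+1$. Its square is at least $-2$, whence $n\geqslant 2p+2$. This contradicts \eqref{eq:p}.

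Suppose $\rho=1$. Then the composition $W'\otimes\OO_X\to Q\subset\OO_X(1)$ is the evaluation map up to a scalar, and the Pl\"ucker coordinates span $W'$ itself. So every section in $W'$ is singular at $x$. For general $y$, the fiber of $K'$ at $\{x,y\}$ consists of all sections in $W'$ that vanish at $y$. By symmetry in $x$ and $y$, these sections are singular at $y$ too. Hence the rational map defined by $W'$ has zero differential, although $\dim W'\geqslant 2$. This is again a contradiction.
\end{proof}

\begin{prop}\label{prop:adjoint}
The bundle $\End_0K$ of traceless endomorphisms is $\mu_{H_0}$-stable.
\end{prop}

\begin{proof}
It is polystable by Proposition \ref{prop:Kstable}, so we only have to show that it is indecomposable. Fix $x\in X$. The restriction of $K$ to $X\setminus\{x\}$ extends to the vector bundle
\[
E=\ker\bigl(H^0(I_x(1))\otimes\OO_X\to I_x(1)\bigr)
\]
of rank $k=n-1$, with isotropic Mukai vector $(k,-h,1)$. It is a subsheaf of a trivial bundle and has no sections. Thus all its non-zero subsheaves have negative degree, and $E$ is stable. It suffices to show that $\End_0E$ is stable.

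The projectivized Hermite--Einstein connection of $E$ has connected and irreducible holonomy. So its holonomy group is the image of a connected semisimple subgroup $G\subset SU(k)$. The obstruction to lifting the projective bundle to $SU(k)$ is $c_1(E)$ modulo $k$, which has order $k$. It comes from a class with coefficients in the group of scalar matrices in $G$. Hence $G$ contains the center of $SU(k)$.

Write $\CC^k$ as a tensor product of irreducible representations, of dimensions $k_i\geqslant 2$, of the simple factors $G_i$ of the universal cover of $G$. The centers satisfy $|Z(G_i)|\leqslant\rk G_i+1\leqslant k_i$, and we have just seen that $\prod|Z(G_i)|\geqslant k$. So equality holds everywhere, and $G_i=SU(k_i)$. Accordingly $\End E=\bigotimes\cA_i$, where $\cA_i$ is a self-dual bundle of rank $k_i^2$ with $h^0(\cA_i)=h^2(\cA_i)=1$. Riemann--Roch gives $c_2(\cA_i)\geqslant 2k_i^2-2\geqslant\frac32k_i^2$. On the other hand
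\[
\sum_i\frac{c_2(\cA_i)}{k_i^2}=\frac{c_2(\End E)}{k^2}=2+\frac{v(E)^2}{k^2}=2.
\]
So there is only one factor and $G=SU(k)$. Therefore $\End_0E$ has an irreducible Hermite--Einstein connection and is stable.
\end{proof}

\subsection{A very general deformation}

We now deform $M_0$ together with $Y_0$. That such a submanifold deforms along a Hodge locus goes back to Voisin \cite{Vo} in the Lagrangian case; see \cite{LP} for coisotropic fibrations. In our situation there is a short direct argument. We identify cohomology groups by parallel transport. Since $V$ is non-degenerate, its orthogonal complement in $H^2(M_0,\QQ)$ is spanned by a class $e$ which has degree $1$ on the lines in the fibers of $\pi$.

\begin{prop}\label{prop:deform}
There is a small deformation $Y\subset M$ of $Y_0\subset M_0$ such that $\pi\colon Y\to B$ is a $\PP^m$-bundle over a small deformation $B$ of $B_0$, with the following properties.
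\begin{enumerate}[(a)]
\item The form $\sigma|_Y$ is the pullback of a symplectic form on $B$, and $N_{Y/M}\cong\Omega_{Y/B}$.
\item We have $\NS(M)_\QQ=\QQ e$ and $\NS(B)_\QQ=\QQ\eta$. There is a K\"ahler class $\omega_B$ on $B$ orthogonal to $\eta$, so every coherent sheaf on $B$ has degree zero with respect to $\omega_B$.
\item The bundle $\fg=\pi_*T_{Y/B}$ has no non-zero subsheaf of smaller rank. Moreover $c_2(\fg)=xq^\vee+y\eta^2$ with $x,y\in\QQ$ and $y\neq 0$.
\item Every proper closed analytic subset of $B$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal{M}\to\operatorname{Def}(M_0)$ be the Kuranishi family. There is an exact sequence
\[
0\longrightarrow N_{Y_0/M_0}\longrightarrow N_{Y_0/\mathcal{M}}\longrightarrow H^1(T_{M_0})\otimes\OO_{Y_0}\longrightarrow 0.
\]
By Lemma \ref{lem:embed} its connecting map is the restriction $H^1(\Omega_{M_0})\to H^1(\Omega_{Y_0/B_0})=\CC$, which is surjective. Since $H^0(\Omega_{Y_0/B_0})=H^1(\OO_{Y_0})=0$, we get $H^1(N_{Y_0/\mathcal{M}})=0$, and $H^0(N_{Y_0/\mathcal{M}})$ is a hyperplane in $H^1(T_{M_0})$. By \cite{K1}, $Y_0$ moves in a family $Y_t\subset M_t$ over a smooth hypersurface in $\operatorname{Def}(M_0)$. The fibration deforms along with it by \cite{K2}. Property (a) follows as in Lemma \ref{lem:embed}.

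The periods $\sigma_t$ lie in $V_\CC$. By the local Torelli theorem they fill an open subset of the quadric $\{q=0\}\subset\PP(V_\CC)$. We choose $t$ close to $0$ such that $\sigma=\sigma_t$ lies on no rational hyperplane and on no other rational quadric in $\PP(V_\CC)$. Under $V\cong\eta^\perp$, the class $\sigma$ is also the period of $B$. This determines both N\'eron--Severi groups. The $(1,1)$-part $\omega_B$ of $H_0$ is a K\"ahler class orthogonal to $\eta$, which proves (b).

The bundle $\fg$ is a small deformation of $\End_0K$. It is $\mu_{\omega_B}$-stable by Proposition \ref{prop:adjoint} and Remark \ref{rem:open}. As all degrees are zero, the first part of (c) follows. View $c_2(\fg)\in H^4(B,\QQ)=\operatorname{Sym}^2H^2(B,\QQ)$ as a self-adjoint endomorphism $\phi$ of $H^2(B,\QQ)$. It is a Hodge class, so $\sigma$ is an eigenvector. Hence the linear form $q(\phi(z),\eta)$ and the quadratic form $q(\phi(z),z)$ on $\eta^\perp$ vanish at $z=\sigma$. By the choice of $t$, the map $\phi$ preserves $\eta^\perp$ and is a scalar there. So $c_2(\fg)=xq^\vee+y\eta^2$, and $y\neq 0$ by Lemma \ref{lem:DeltaK}.

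It remains to prove (d). There are no divisors in $B$ by (b). A curve in $B$ would define a rational linear form on $\eta^\perp$ vanishing at $\sigma$ but not at $\omega_B$, so there are no curves. Let $Z\subset B$ be an irreducible surface and $\widetilde Z$ a resolution. The quadratic form $z\mapsto\int_Zz^2$ on $\eta^\perp$ vanishes at $\sigma$ and is positive at $\omega_B$. So it equals $cq$ for a rational number $c>0$. All curves in the K\"ahler surface $\widetilde Z$ are contracted in $B$. Thus $\widetilde Z$ has algebraic dimension zero, its minimal model $Z'$ is a torus or a K3 surface, and classes from $B$ descend to $Z'$. We obtain an isometric embedding $(\eta^\perp,cq)\to H^2(Z',\QQ)$. Since $\dim\eta^\perp=22$, it is an isomorphism and $Z'$ is a K3 surface. Modulo squares, the two determinants are $-c^{22}D$ and $-1$. This is impossible because $D$ is not a square.
\end{proof}

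\section{Bounds for the second Chern class}\label{sec:bound}

We fix $M$, $Y$, $B$ and $\omega_B$ as in Proposition \ref{prop:deform}, once for each $n$. Let $\omega$ be a K\"ahler class on $M$ and let $F$ be an $\omega$-good sheaf of rank $r$.

\subsection{Restriction to the fibers}

For a vector bundle $F_0$ on $\PP^m$, we write $\Aut(\PP^m,F_0)$ for the linear algebraic group of pairs consisting of $g\in PGL_{m+1}$ and an isomorphism $F_0\cong g^*F_0$. The bundle is \emph{homogeneous} if this group maps onto $PGL_{m+1}$.

\begin{prop}\label{prop:homogeneous}
There are a homogeneous vector bundle $F_0$ on $\PP^m$ and a subset $B^\circ\subset B$ with finite complement such that, locally over $B^\circ$, the pair $(Y,F|_Y)$ is isomorphic to the constant family with fiber $(\PP^m,F_0)$.
\end{prop}

\begin{proof}
Let $B'\subset B$ be the set of points $b$ such that $F$ is locally free along $Y_b$. Its complement is finite. Let $F'$ be the twist of $F|_Y$ by a large power of $\det T_{Y/B}$. Then $F'|_{Y_b}$ is globally generated and has no higher cohomology for all $b\in B'$. Let $R\to B'$ be the principal bundle whose points over $b$ are pairs of isomorphisms $\PP^m\cong Y_b$ and $\CC^N\cong H^0(F'|_{Y_b})$. Its group is $PGL_{m+1}\times GL_N$, and there is an equivariant holomorphic map from $R$ to the Quot scheme of $\OO_{\PP^m}^{\oplus N}$.

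The Zariski closure $Z$ of the image is irreducible and invariant. An invariant rational function on $Z$ induces a meromorphic function on $B'$. This extends to $B$ and is constant, as $B$ has no divisors. By Rosenlicht's theorem $Z$ has a dense open orbit. Let $B^\circ\subset B'$ be the non-empty open set over which $R$ maps to this orbit. Locally over $B^\circ$ the bundle $R$ has sections on which the map to $Z$ is constant. So the family is locally constant there, with some fiber $(\PP^m,F_0)$.

The stabilizer of a point of $Z$ coming from $b\in B'$ is $\Aut(Y_b,F|_{Y_b})$. Its Lie algebra is $H^0(Y_b,\cA|_{Y_b})$, where
\[
0\longrightarrow\End(F|_Y)\longrightarrow\cA\longrightarrow T_{Y/B}\longrightarrow 0
\]
is the relative Atiyah sequence over $B'$. By Remark \ref{rem:extend}, the bundle $\cA$ and its map to $T_{Y/B}$ extend coherently to $Y$. Outside a proper analytic subset of $B$ all $R^i\pi_*\cA$ are locally free, and $h^0(Y_b,\cA|_{Y_b})$ is constant. Points of $Z$ outside the open orbit have stabilizers of larger dimension. So $B\setminus B^\circ$ is finite by Proposition \ref{prop:deform}(d).

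Finally, the dimension of the image of $\Aut(\PP^m,F_0)$ in $PGL_{m+1}$ is the rank of the image of $\pi_*\cA\to\fg$. By Proposition \ref{prop:deform}(c), this subgroup is finite or everything. If it were finite, then $Y$ would be a product over the simply connected space $B^\circ$. Then $\fg$ would be trivial, contradicting Proposition \ref{prop:deform}(c). Hence $F_0$ is homogeneous.
\end{proof}

Put $Y^\circ=\pi^{-1}(B^\circ)$ and $\Gamma=\Aut(\PP^m,F_0)$. The complement of $Y^\circ$ in $Y$ has codimension $4$ or is empty. By the proposition, each $\Gamma$-invariant subbundle of $F_0$ induces a subbundle of $F|_{Y^\circ}$.

The group $\Gamma$ is an extension of $PGL_{m+1}$ by the connected group $\Aut(F_0)$. A Levi subgroup of $\Gamma$ has a simple normal factor that maps onto $PGL_{m+1}$. We use the resulting homomorphism $SL_{m+1}\to\Gamma$ to make $F_0$ an $SL_{m+1}$-equivariant bundle.

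Let $P\subset SL_{m+1}$ be the stabilizer of $o=[1:0:\dots:0]$. The \emph{weights} of an equivariant bundle are the weights of the diagonal torus on its fiber at $o$. We write $\mu=(\mu_1,\dots,\mu_m)\in\ZZ^m$ for the character $\operatorname{diag}(t_0,\dots,t_m)\mapsto t_1^{\mu_1}\cdots t_m^{\mu_m}$. Thus $\OO(1)$ has weight $(1,\dots,1)$. The multiset of weights of an equivariant bundle is invariant under permutations of the coordinates, and the degree of the bundle is the sum of their first coordinates. By Bott's theorem, applied to a composition series, and because $m\geqslant 2$:
\begin{equation}\label{eq:bott}
H^0(\PP^m,E)=H^1(\PP^m,E)=0\quad\text{if all coordinates of all weights of $E$ are $\leqslant-2$.}
\end{equation}

\subsection{A theorem of Grauert--M\"ulich type}

Let $Y^{(1)}$ be the first infinitesimal neighborhood of $Y$ in the twistor space of $(M,\omega)$. Its ideal is the conormal bundle $\cC$ of $Y$ in the twistor space. Since $N_{Y/M}^\vee\cong T_{Y/B}$, there is an exact sequence
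\begin{equation}\label{eq:C}
0\longrightarrow\OO_Y\longrightarrow\cC\longrightarrow T_{Y/B}\longrightarrow 0.
\end{equation}
The Kodaira--Spencer class of the twistor family corresponds under $T_M\cong\Omega_M$ to a non-zero multiple of $\omega$. Hence the class of \eqref{eq:C} in $H^1(\Omega_{Y/B})=\CC$ is non-zero, and \eqref{eq:C} is the relative Euler sequence. In particular $\cC$ restricts to $\OO(1)^{\oplus(m+1)}$ on the fibers, and $R\pi_*\cC=\OO_B\oplus\fg$.

\begin{lem}\label{lem:noextension}
A line bundle on $Y$ that extends to $Y^{(1)}$ has vanishing first Chern class.
\end{lem}

\begin{proof}
The obstruction to extension gives a linear map
\[
\ob\colon\Pic(Y)_\QQ=\QQ e\oplus\QQ\eta\longrightarrow H^2(Y,\cC)=H^2(B,\OO_B)\oplus H^2(B,\fg).
\]
We show that $\ob(e)$ is a non-zero element of the first summand, and that $\ob(\eta)$ has a non-zero second component. Then $\ob$ is injective.

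The class $e$ comes from $M$. Its obstruction in $H^2(M,\OO_M)$ along the twistor family is non-zero because $q(\omega,e)\neq 0$. Indeed, $q(\cdot,e)$ is a non-zero multiple of the degree on a line. As $\sigma|_Y\neq 0$, the map $H^2(M,\OO_M)\to H^2(Y,\OO_Y)$ is injective. This proves the first claim.

The second component of $\ob(\eta)$ is the obstruction to extending to the first neighborhood of $Y$ in $M$. It is the image of $\eta\in H^1(\Omega_Y)$ under the connecting map of
\[
0\longrightarrow N^\vee_{Y/M}\longrightarrow\Omega_M|_Y\longrightarrow\Omega_Y\longrightarrow 0.
\]
The form $\sigma$ identifies the part of this sequence lying over $\pi^*\Omega_B\subset\Omega_Y$ with $0\to T_{Y/B}\to T_Y\to\pi^*T_B\to 0$. The direct image of the latter is the Atiyah sequence of the projective bundle. So the second component of $\ob(\eta)$ is the contraction of the Atiyah class in $H^1(\Omega_B\otimes\fg)$ with the class $\kappa\in H^1(T_B)$ corresponding to $\eta$.

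Suppose that this contraction is zero. Since $c_2(\fg)$ is an invariant quadratic polynomial in the Atiyah class, it follows that $\kappa\lrcorner\,c_2(\fg)=0$. Contraction with $\kappa$ is a derivation of $H^*(B,\CC)$. It kills $q^\vee$, which stays a Hodge class on all deformations. It sends $\eta$ to a non-zero multiple of $\bar\sigma$, because $q(\eta)\neq 0$. By Proposition \ref{prop:deform}(c), the class $\kappa\lrcorner\,c_2(\fg)$ is then a non-zero multiple of $\bar\sigma\eta\in\operatorname{Sym}^2H^2(B,\CC)$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:gap}
Let $a_1\geqslant\dots\geqslant a_r$ be the first coordinates of the weights of $F_0$. Then $a_i-a_{i+1}\leqslant 2$ for all $i$. In particular all coordinates of all weights have absolute value at most $2r$.
\end{prop}

\begin{proof}
We have $\sum a_i=\deg F_0=0$, so the second claim follows from the first. Assume $a_i-a_{i+1}\geqslant 3$ for some $i$. The first coordinate of every root of $SL_{m+1}$ lies between $-2$ and $2$. So the weight spaces with $\mu_1\geqslant a_i$ span a $P$-submodule of the fiber at $o$, and so do those with $\mu_1\leqslant a_{i+1}$. This gives an equivariant decomposition
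\[
F_0=F_0^+\oplus F_0^-\quad\text{with}\quad\deg F_0^+>0.
\]
By symmetry, all coordinates of all weights of $\sHom(F_0^+,F_0^-)$ are at most $-3$. By \eqref{eq:bott} we get $\Hom(F_0^+,F_0^-)=0$. Hence $F_0^+$ is preserved by $\Aut(F_0)$, and thus by $\Gamma$. It induces a subbundle $F^+\subset F|_{Y^\circ}$, whose quotient we call $F^-$.

By Theorem \ref{thm:verbitsky}, the bundle $F|_{Y^\circ}$ extends to the corresponding open subset of $Y^{(1)}$. The obstruction to extending the subbundle $F^+$ along with it lies in
\[
H^1\bigl(Y^\circ,\sHom(F^+,F^-)\otimes\cC\bigr).
\]
On each fiber of $\pi$ the coefficient bundle is a sum of copies of $\sHom(F_0^+,F_0^-)(1)$. So this group vanishes by \eqref{eq:bott} and the Leray spectral sequence. Therefore $F^+$ extends, and so does $\det F^+$.

By Remark \ref{rem:extend}, $\det F^+$ is the restriction of a line bundle $L$ on $Y$, and the map $H^2(Y,\cC)\to H^2(Y^\circ,\cC)$ is injective. So $L$ extends to $Y^{(1)}$. As $L$ has positive degree on the fibers, this contradicts Lemma \ref{lem:noextension}.
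\end{proof}

\subsection{Boundedness}

We first check that no invariant class can hide in the base of $Y$.

\begin{lem}\label{lem:injective}
The restriction map $I(M)\to H^4(Y,\QQ)/H^4(B,\QQ)$ is injective.
\end{lem}

\begin{proof}
Since $m\geqslant 2$, the target is $\QQ\xi^2\oplus\xi H^2(B,\QQ)$. The bundle $T_M|_Y$ has a filtration with quotients $T_{Y/B}$, $\pi^*T_B$ and $\Omega_{Y/B}$. By the Euler sequence,
\[
c_2(M)|_Y\equiv-2\ch_2(T_{Y/B})\equiv-(m+1)\xi^2\pmod{H^4(B,\QQ)}.
\]
By Lemma \ref{lem:lattice} we have $e|_Y=\xi+\nu$ with $0\neq\nu\in H^2(B,\QQ)$. Moreover $q^\vee-e^2/q(e)$ lies in $\operatorname{Sym}^2V$, which restricts into $H^4(B,\QQ)$. Hence
\[
q(e)\,q^\vee|_Y\equiv\xi^2+2\xi\nu\pmod{H^4(B,\QQ)}.
\]
These two classes are linearly independent.
\end{proof}

\begin{thm}\label{thm:good}
There is a constant $C=C(n)$ with the following property. If $F$ is an $\omega$-good sheaf of rank $r$ on any manifold of $\Kn$-type, with $\omega$ generic, then $\|c_2(F)\|\leqslant Cr^3$.
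\end{thm}

\begin{proof}
By Proposition \ref{prop:transport} we may work on the fixed manifold $M$ and keep the above notation. All implied constants below depend only on $M$, $Y$ and $\omega_B$.

Let $\varpi\colon\widetilde Y\to B$ be the bundle of full flags in the fibers of $\pi$, and put $\widetilde Y^\circ=\varpi^{-1}(B^\circ)$. We have inclusions $H^*(B,\QQ)\subset H^*(Y,\QQ)\subset H^*(\widetilde Y,\QQ)$. A weight $\mu$ defines a line bundle $L_\mu$ on the flag variety of $\PP^m$. Its $(m+1)$-st power is $PGL_{m+1}$-equivariant and so induces a line bundle on $\widetilde Y$. Let $x_\mu\in H^2(\widetilde Y,\QQ)$ be the first Chern class of the latter, divided by $m+1$. It depends linearly on $\mu$.

The group $\Gamma$ acts transitively on the flag variety, and the stabilizer $\Gamma_1$ of the standard flag is connected. The unipotent radical of $\Gamma$ and the image of the Borel subgroup of $SL_{m+1}$ generate a connected solvable subgroup of $\Gamma_1$. It is normal by our choice of the map $SL_{m+1}\to\Gamma$. By the Lie--Kolchin theorem it acts by a character on each irreducible representation of $\Gamma_1$. A composition series of the fiber of $F_0$ at $o$ therefore gives a $\Gamma$-invariant filtration of the pullback of $F_0$ to the flag variety, with quotients $L_{\mu^{(i)}}^{\oplus r_i}$. The $\mu^{(i)}$ are weights of $F_0$. By Proposition \ref{prop:gap},
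\begin{equation}\label{eq:weights}
\sum_ir_i|\mu^{(i)}|^2=O(r^3).
\end{equation}

This filtration induces one of the pullback of $F$ to $\widetilde Y^\circ$. Let $F_i$ be its quotients. The line bundle $\det F_i$ extends to $\widetilde Y$, and $\NS(B)_\QQ=\QQ\eta$. Hence
\[
c_1(F_i)=r_i(x_i+b_i\eta)\quad\text{with}\quad x_i=x_{\mu^{(i)}},\quad b_i\in\QQ.
\]
The bundle $\End F_i$ is trivial on the fibers of $\varpi$. So it is the pullback of a bundle on $B^\circ$, which extends to a reflexive sheaf $\cA_i$ on $B$ with $c_1(\cA_i)=0$. This sheaf is $\mu_{\omega_B}$-semistable by Proposition \ref{prop:deform}(b). Bogomolov's inequality on K\"ahler manifolds \cite{BS} gives
\begin{equation}\label{eq:bogomolov}
\int_Bc_2(\cA_i)\,\omega_B^2\geqslant 0.
\end{equation}
We have $2r_i\ch_2(F_i)=c_1(F_i)^2-c_2(\End F_i)$. Summing over $i$ and using Remark \ref{rem:extend}, we obtain in $H^4(\widetilde Y,\QQ)$
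\begin{equation}\label{eq:main}
2c_2(F)=-\sum_ir_ix_i^2-2\eta\sum_ir_ib_ix_i-b^2\eta^2+\sum_i\frac{c_2(\cA_i)}{r_i},
\end{equation}
where $b=(\sum_ir_ib_i^2)^{1/2}$. By \eqref{eq:weights} the first term on the right is $O(r^3)$. By the Cauchy--Schwarz inequality the second is $O(r^{3/2}b)$. The last two terms lie in $H^4(B,\QQ)$. Thus Lemma \ref{lem:injective} shows
\begin{equation}\label{eq:first}
\|c_2(F)\|=O(r^3+r^{3/2}b).
\end{equation}

To bound $b$, fix a linear form on $H^4(\widetilde Y,\RR)$ that extends the form $\gamma\mapsto\int_B\gamma\,\omega_B^2$ on $H^4(B,\RR)$, and apply it to \eqref{eq:main}. The fourth term becomes non-negative by \eqref{eq:bogomolov}. The third becomes a fixed positive multiple of $b^2$, because $\int_B\eta^2\omega_B^2=q(\eta)q(\omega_B)<0$. Together with \eqref{eq:first} this yields
\[
b^2=O(r^3+r^{3/2}b).
\]
Hence $b=O(r^{3/2})$, and \eqref{eq:first} gives $\|c_2(F)\|=O(r^3)$.
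\end{proof}

From now on $M$ is again an arbitrary manifold of $\Kn$-type, and $C$ is the constant of Theorem \ref{thm:good}.

\begin{thm}\label{thm:modular}
Let $F$ be a modular vector bundle of rank $r$ on $M$ which is stable for some K\"ahler class. Then $\Delta(F)\in I(M)$ and $\|\Delta(F)\|\leqslant Cr^6$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:modular} we have $\End F=\bigoplus G_i$, where the $G_i$ are $\omega$-good for a generic $\omega$. So $\Delta(F)=\sum c_2(G_i)$ lies in $I(M)$. By Theorem \ref{thm:good} its norm is at most $C\sum(\rk G_i)^3\leqslant Cr^6$.
\end{proof}

\begin{cor}\label{cor:bounded}
Let $H$ be an ample class on $M$. Up to tensor product with line bundles, the $\mu_H$-stable modular vector bundles of rank $r$ on $M$ form a bounded family. In particular, up to such twists, they lie in finitely many irreducible components of moduli spaces of stable sheaves.
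\end{cor}

\begin{proof}
After twisting, $c_1(F)$ belongs to a fixed finite set of representatives of $\NS(M)/r\NS(M)$. The integral class $\Delta(F)$ takes finitely many values by Theorem \ref{thm:modular}, hence so does $c_2(F)$. Semistable vector bundles with given rank, $c_1$ and $c_2$ form a bounded family by \cite{Mar}.
\end{proof}

\begin{thm}\label{thm:general}
Let $M$ be very general among all, not necessarily projective, manifolds of $\Kn$-type. Then every coherent sheaf $F$ of rank $r$ on $M$ satisfies $c_2(F)\in I(M)$ and $\|c_2(F)\|\leqslant Cr^3$. In particular $c_2(F)$ takes only finitely many values for each $r$.
\end{thm}

\begin{proof}
For such $M$ we have $\Pic(M)=0$, and all Hodge classes in $H^4(M,\QQ)$ lie in $I(M)$. Moreover all proper closed analytic subsets of $M$ are finite by \cite{V4}. So the torsion of $F$ has finite support. Since all degrees vanish, the quotient of $F$ by its torsion has a filtration with stable torsion free quotients. Their double duals $G_i$ differ from them at finitely many points, and are $\omega$-good for every K\"ahler class $\omega$. Hence $c_2(F)=\sum c_2(G_i)$, and Theorem \ref{thm:good} applies to each term.
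\end{proof}

\begin{rem}
Modularity cannot be dropped from Theorem \ref{thm:modular}. If $E$ is a stable bundle of rank $2$ on a projective K3 surface $X$, then the tautological bundle $E^{[n]}$ is stable for a suitable polarization of $X^{[n]}$ by \cite{St}. It has rank $2n$, and its discriminant is unbounded as $c_2(E)$ grows. Nor is there a bound on $\Delta(F)/r^2$ independent of $r$. The bundles $\operatorname{Sym}^kT_M$ are stable and modular, and for them this class grows quadratically in $k$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} A. Altman, S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980).

\bibitem{BS} S. Bando, Y.-T. Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, in: Geometry and analysis on complex manifolds, World Scientific, 1994.

\bibitem{BM} A. Bayer, E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

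\bibitem{Be} T. Beckmann, \emph{Atomic objects on hyper-K\"ahler manifolds}, J. Algebraic Geom. 34 (2025).

\bibitem{BBMVZ} N. Bignami, L. Buelli, I. Mac\'ias Tarr\'io, R. Vacca, V. Zuliani, \emph{On moduli spaces of vector bundles on $K3^{[n]}$-type IHS manifolds}, arXiv:2606.23622.

\bibitem{Bo} A. Bottini, \emph{Towards a modular construction of OG10}, arXiv:2211.09033.

\bibitem{Hu} D. Huybrechts, \emph{A global Torelli theorem for hyperk\"ahler manifolds (after M. Verbitsky)}, Ast\'erisque 348 (2012).

\bibitem{K1} K. Kodaira, \emph{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. 75 (1962).

\bibitem{K2} K. Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963).

\bibitem{LP} C. Lehn, G. Pacienza, \emph{Stability of coisotropic fibrations on holomorphic symplectic manifolds}, arXiv:1512.08672.

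\bibitem{M1} E. Markman, \emph{Integral constraints on the monodromy group of the hyperk\"ahler resolution of a symmetric product of a K3 surface}, Internat. J. Math. 21 (2010).

\bibitem{M2} E. Markman, \emph{The Beauville--Bogomolov class as a characteristic class}, J. Algebraic Geom. 29 (2020).

\bibitem{M3} E. Markman, \emph{Stable vector bundles on a hyper-K\"ahler manifold with a rank 1 obstruction map are modular}, arXiv:2107.13991.

\bibitem{Mar} M. Maruyama, \emph{On boundedness of families of torsion free sheaves}, J. Math. Kyoto Univ. 21 (1981).

\bibitem{OG1} K. O'Grady, \emph{Modular sheaves on hyperk\"ahler varieties}, Algebr. Geom. 9 (2022).

\bibitem{OG2} K. O'Grady, \emph{Moduli of sheaves on hyperk\"ahler manifolds}, arXiv:2602.23194.

\bibitem{OG3} K. O'Grady, \emph{HK manifolds of Type $K3^{[a^2+1]}$ as moduli spaces of projective bundles on HK manifolds of Type $K3^{[2]}$}, arXiv:2606.03775.

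\bibitem{RZ} F. Reede, Z. Zhang, \emph{Stability of some vector bundles on Hilbert schemes of points on K3 surfaces}, arXiv:2103.10328.

\bibitem{Sch} G. Scheja, \emph{Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math. Ann. 144 (1961).

\bibitem{Siu} Y.-T. Siu, \emph{Extending coherent analytic sheaves}, Ann. of Math. 90 (1969).

\bibitem{St} D. Stapleton, \emph{Geometry and stability of tautological bundles on Hilbert schemes of points}, Algebra Number Theory 10 (2016).

\bibitem{V1} M. Verbitsky, \emph{Hyperholomorphic bundles over a hyper-K\"ahler manifold}, J. Algebraic Geom. 5 (1996).

\bibitem{V2} M. Verbitsky, \emph{Cohomology of compact hyper-K\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996).

\bibitem{V3} M. Verbitsky, \emph{Hyperholomorphic sheaves and new examples of hyperk\"ahler manifolds}, in: D. Kaledin, M. Verbitsky, Hyperk\"ahler manifolds, International Press, 1999; arXiv:alg-geom/9712012.

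\bibitem{V4} M. Verbitsky, \emph{Trianalytic subvarieties of the Hilbert scheme of points on a K3 surface}, Geom. Funct. Anal. 8 (1998).

\bibitem{Vo} C. Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, 1992.

\bibitem{Y} K. Yoshioka, \emph{Some examples of Mukai's reflections on K3 surfaces}, J. Reine Angew. Math. 515 (1999).

\end{thebibliography}

\end{document}
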